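\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the regularity of conformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a non-constant $1$-quasiregular mapping between Riemannian manifolds of dimension $n \geq 3$ with $C^r$ metrics, $r>1$, is a local $C^{r+1}$ diffeomorphism. Neither $n$-harmonic coordinates nor the theory of quasiregular mappings is needed. In arbitrary coordinates, each component of the mapping solves a scalar equation of $n$-Laplace type. Critical points are excluded by restricting the inverse of the differential to two-dimensional discs, where it satisfies a Cauchy--Riemann inequality.
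\end{abstract}

\maketitle

\section{Introduction}

Must a weakly differentiable conformal mapping have one derivative more than the metrics it relates? For $W^{1,n}_{loc}$ mappings between domains in $\R^n$, $n \geq 3$, the answer is given by the form of Liouville's theorem due to Gehring \cite{Gehring} and Reshetnyak \cite{Re67}. Smooth Riemannian metrics were treated by Lelong-Ferrand \cite{Ferrand}, and metrics of finite smoothness by Reshetnyak \cite{Re78}, Iwaniec \cite{Iwaniec} and Shefel \cite{Shefel}. We are concerned with the version proved by Liimatainen and Salo \cite[Theorem 4.4]{LS}: if $n \geq 3$ and the metrics are $C^r$ with $r>1$, then every non-constant $1$-quasiregular mapping is a local $C^{r+1}$ diffeomorphism. The precise statement is Theorem \ref{mainthm} below.

The proof in \cite{LS}, extended to H\"older metrics in \cite{JLS} and adapted to sub-Riemannian manifolds in \cite{CCLO}, has three main ingredients. One is the construction of $n$-harmonic coordinates. Another is the theory of quasiregular mappings, in particular the local injectivity of mappings with distortion close to $1$ (see \cite{IM}), which is usually deduced from the Euclidean Liouville theorem. The third is elliptic regularity. We show that the first two can be dropped, by means of two observations.

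First, the coordinates need not be $n$-harmonic. In any coordinates, each component $u$ of a conformal mapping $\phi$ has its $n$-Laplacian bounded by $C\abs{\nabla u}^n$. The standard $C^{1+\alpha}$ estimate allows such a right hand side, so it applies to $\phi$ directly.

Second, the differential of $\phi$ cannot vanish, for the same reason that a holomorphic function of several variables has no isolated singularities. If $\phi^*h=cg$, then $c^{-1}(\p_1\phi+i\p_2\phi)$ is approximately holomorphic in $x^1+ix^2$, and it has size $c^{-1/2}$. A third dimension gives room to slide a disc towards a zero of $c$ while its boundary stays away from all zeros. This keeps $c^{-1/2}$ bounded, which is absurd.

Several of the ideas are borrowed. The transformation law of the $n$-Laplacian under conformal mappings goes back to Reshetnyak \cite{Re89}; see also \cite{CCLO}. The fact that the inverse differential solves the conformal Killing equation underlies the proofs of the Euclidean Liouville theorem by Sarvas \cite{Sarvas} and Liu \cite{Liu}. The sliding discs are those of Hartogs' continuity principle, although we do not know of an earlier use of them in this problem. For smooth mappings and metrics, critical points are excluded by a different method in \cite[Theorem 11.4.6]{BW}; see also \cite{Iliashenko}. Recovering the conformal factor from the curvature, as we do for $r \geq 2$, is classical, and integer values of $r$ are also discussed in \cite{JLS}.

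The proof occupies Sections \ref{sec_eq}--\ref{sec_main}. Apart from textbook facts it quotes only the $C^{1+\alpha}$ estimate, which \cite{LS} uses as well. The appendix, which may be skipped, shows that even this estimate can be replaced by a direct argument.

\subsection*{Notation}

Manifolds are smooth, connected and of dimension $n \geq 3$, and $r>1$. The class $C^s$ is understood locally. It is the usual class for integer $s$ and the H\"older class otherwise. Sobolev mappings that agree almost everywhere are identified. In coordinates, $g=(g_{jk})$ has inverse $(g^{jk})$ and determinant $\abs{g}$, the operators $\nabla$ and $\mdiv$ are Euclidean, and repeated indices are summed. We write $\adj P$ for the adjugate of a matrix $P$, and $X \approx Y$ if $C^{-1}Y \leq X \leq CY$.

\section{The equation for the components}\label{sec_eq}

In this section $g$ is a $C^r$ metric near the closure of a ball $\Omega \subset \R^n$, and $h$ is a $C^r$ metric on an open set $V \subset \R^n$. We consider a mapping $\phi \in W^{1,n}(\Omega,\R^n)$ with values in a compact subset of $V$, such that
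\begin{equation}\label{conf}
D\phi^t\, h(\phi)\, D\phi = c\,g, \qquad J:=\det D\phi \geq 0 \qquad \text{a.e.}
\end{equation}
for some function $c \geq 0$. Put
\[
\mA(x,q)=\abs{g(x)}^{1/2}\,\bigl(g^{jk}(x)q_jq_k\bigr)^{\frac{n-2}{2}}\,g(x)^{-1}q .
\]
The matrix $\p_q\mA$ is symmetric with eigenvalues $\approx \abs{q}^{n-2}$, and $\abs{\p_x\mA} \leq C\abs{q}^{n-1}$. These are the structure conditions for the following theorem of DiBenedetto \cite[Theorems 1 and 2]{DiBenedetto} and Tolksdorf \cite[Theorem 1]{Tolksdorf}.

\begin{prop}\label{c1alpha}
Let $u \in W^{1,n}(\Omega)\cap L^\infty(\Omega)$ be a weak solution of $\mdiv \mA(x,\nabla u)=f$, where $\abs{f} \leq C\abs{\nabla u}^n$ a.e. Then near each point of $\Omega$ one has $u \in C^{1+\alpha}$ for some $\alpha>0$.
\end{prop}

The next lemma shows that this applies to every component of $\phi$.

\begin{lemma}\label{equation}
Let $\phi$ satisfy \eqref{conf}, and let $u=\phi^a$ be one of its components. Then $\abs{\nabla u} \approx c^{1/2} \approx J^{1/n}$, and there is a $C^r$ vector field $W$ on $V$ such that
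\begin{equation}\label{pde}
\mdiv \mA(x,\nabla u)=f, \qquad f=J\,(\mdiv W)(\phi).
\end{equation}
In particular, near each point of $\Omega$ one has $\phi \in C^{1+\alpha}$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Where $c>0$, \eqref{conf} gives $D\phi^{-1}=c^{-1}g^{-1}D\phi^t h(\phi)$, and where $c=0$ it gives $D\phi=0$. In both cases $J=c^{n/2}\abs{g}^{1/2}\abs{h(\phi)}^{-1/2}$, and
\[
g^{jk}\p_ju\,\p_ku=c\,h^{aa}(\phi), \qquad
\adj D\phi=c^{\frac{n-2}{2}}\abs{g}^{1/2}\abs{h(\phi)}^{-1/2}\,g^{-1}D\phi^t\, h(\phi).
\]
Here the index $a$ is fixed and not summed. This proves the first claim. With $W^b=\abs{h}^{1/2}(h^{aa})^{\frac{n-2}{2}}h^{ba}$ it also gives $\mA(x,\nabla u)=(\adj D\phi)\,W(\phi)$. Thus \eqref{pde} is the Piola identity
\begin{equation}\label{piola}
\mdiv\bigl[(\adj D\phi)\,W(\phi)\bigr]=J\,(\mdiv W)(\phi).
\end{equation}
For smooth $\phi$, this identity holds because the columns of $\adj D\phi$ are divergence free. For our $\phi$, cut off $W$ outside a neighborhood of the image, and approximate $\phi$ by smooth mappings in $W^{1,n}$ and almost everywhere. The adjugates and Jacobians converge in $L^1$, while $W(\phi)$ and $(\mdiv W)(\phi)$ are bounded pointwise limits, so \eqref{piola} persists.

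Finally $u$ is bounded and $\abs{f} \leq CJ \leq C\abs{\nabla u}^n$, so Proposition \ref{c1alpha} applies.
\end{proof}

\section{Continuously differentiable conformal mappings}\label{sec_c1}

We first prove full regularity away from the critical points, and then show that there are none. Both steps use the following identity. If $\phi \in C^2$ and $\phi^*h=cg$ with $c=e^{2\omega}>0$, then $\omega \in C^1$ and $\phi$ is a local isometry from $e^{2\omega}g$ to $h$. The transformation law of the Christoffel symbols therefore reads
\begin{equation}\label{christoffel}
\p_i\p_j\phi=\Gamma_{ij}^k\p_k\phi+\p_i\omega\,\p_j\phi+\p_j\omega\,\p_i\phi-g_{ij}g^{kl}\p_l\omega\,\p_k\phi-\tilde\Gamma(\p_i\phi,\p_j\phi).
\end{equation}
Here $\Gamma$ and $\tilde\Gamma$ are the symbols of $g$ and $h$, and $\tilde\Gamma(X,Y)^a=\tilde\Gamma^a_{bd}(\phi)X^bY^d$.

\begin{prop}\label{higher}
Let $\phi$ satisfy \eqref{conf}. If $\phi \in C^{1+\alpha}$ near $x_0$ for some $\alpha \in (0,1)$, and $D\phi(x_0) \neq 0$, then $\phi \in C^{r+1}$ near $x_0$.
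\end{prop}

\begin{proof}
I. Let $u$ be a component of $\phi$. By Lemma \ref{equation}, on a small ball about $x_0$ the gradient $\nabla u$ stays in a compact convex set that does not contain $0$. For a unit vector $e$ and small $t$, put $v(x)=(u(x+te)-u(x))/t$. Taking the difference quotient of \eqref{pde} gives
\begin{equation}\label{linear}
\mdiv(A\nabla v)=\mdiv F,
\end{equation}
where, with $z_s=\bigl(x+ste,\ (1-s)\nabla u(x)+s\nabla u(x+te)\bigr)$,
\[
A=\int_0^1\p_q\mA(z_s)\,ds, \qquad F=\int_0^1\bigl[f(x+ste)\,e-(e\cdot\p_x)\mA(z_s)\bigr]\,ds .
\]
Let $\beta=\min(\alpha,r-1)$. Uniformly in $t$, the function $v$ is bounded, $A$ is elliptic, and $A$ and $F$ are bounded in $C^\beta$. The interior Schauder estimate \cite[Theorem 8.32]{GT} bounds $v$ in $C^{1+\beta}$ on a smaller ball. Letting $t \to 0$ we get $\phi \in C^{2+\beta}$. If $r<2$, we may now repeat the argument with $\alpha=r-1$, and the proof is finished.

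II. Let $r \geq 2$, and let $S_g=\frac{1}{n-2}\bigl(\mathrm{Ric}_g-\frac{\mathrm{Scal}_g}{2(n-1)}\,g\bigr)$ be the Schouten tensor. Its conformal transformation law (see \cite[Theorem 1.159]{Besse}) gives, in the sense of distributions,
\begin{equation}\label{schouten}
\mathrm{Hess}_g\,\omega=S_g-\phi^*S_h+d\omega\otimes d\omega-\tfrac12\abs{d\omega}_g^2\,g .
\end{equation}
To justify this, take smooth $\phi_k \to \phi$ in $C^2$ and $\omega_k \to \omega$ in $C^1$. The $C^2$ metrics $\phi_k^*h$ and $e^{2\omega_k}g$ have the same limit in $C^1$. The Schouten tensor of a metric $\gamma$ has the form $\p\bigl(a(\gamma)\p\gamma\bigr)+b(\gamma)\p\gamma\,\p\gamma$ with smooth $a$ and $b$. Hence $S_{\phi_k^*h}=\phi_k^*S_h$ and $S_{e^{2\omega_k}g}$ have the same distributional limit, and this is \eqref{schouten}.

Now suppose that $\phi \in C^s$ with $2 \leq s \leq r$. Then $\omega \in C^{s-1}$, so \eqref{schouten} gives $\p_i\p_j\omega \in C^{s-2}$, that is, $\omega \in C^s$. By \eqref{christoffel} it follows that $\phi \in C^{s+1}$. Starting from $s=2$, we reach $\phi \in C^{r+1}$ in finitely many steps.
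\end{proof}

The next result takes the place of the local injectivity theorem. We use the Calder\'on--Zygmund inequality for the Cauchy--Riemann operator \cite[Chapter 4]{AIM}:
\begin{equation}\label{cz}
\norm{\nabla v}_{L^4} \leq C\norm{\bar\p v}_{L^4}, \qquad v \in C^1_c(\C), \quad \bar\p=\tfrac12(\p_1+i\p_2).
\end{equation}

\begin{prop}\label{nocritical}
Let $\phi:(M,g)\to(N,h)$ be a $C^1$ mapping with $\phi^*h=cg$, where $g,h \in C^1$. Suppose that $U=\{c>0\}$ is nonempty and that $\phi$ is $C^2$ in $U$. Then $U=M$.
\end{prop}

\begin{proof}
Otherwise the open set $U$ has a boundary point. In a chart about it, take a nearby point of $U$ and the largest ball in $U$ centered there. The boundary of this ball contains a point $x_0$ with $c(x_0)=0$. After an affine change of coordinates we have $x_0=0$ and $g_{jk}(0)=\delta_{jk}$, and near $0$ the set $U$ contains $\{x^n>K\abs{x'}^2\}$ for some $K$, where $x=(x',x^n)$. Replacing $x^n$ by $x^n-(K+1)\abs{x'}^2$ does not change $g_{jk}(0)$, and it gives
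\begin{equation}\label{concave}
U \supset \{x^n>-\abs{x'}^2\} \qquad \text{near } 0.
\end{equation}

Fix coordinates near $\phi(x_0)$. In $U$, near $0$, define
\[
\xi_j=c^{-1}\p_j\phi \in \R^n, \qquad \zeta=\xi_1+i\xi_2 \in \C^n .
\]
Since $h(\xi_j,\xi_j)=c^{-1}g_{jj}$, we have $\abs{\xi_j} \approx \abs{\zeta} \approx c^{-1/2}$. By \eqref{christoffel} and $c^{-1}=e^{-2\omega}$,
\[
\p_i\xi_j+\p_j\xi_i=g_{ij}\,\mu+2\Gamma_{ij}^k\xi_k-2c^{-1}\tilde\Gamma(\p_i\phi,\p_j\phi), \qquad \mu=-2g^{kl}\p_l\omega\,\xi_k .
\]
The last term is bounded, and $\abs{\zeta}$ is bounded from below because $c$ is bounded. Hence $\p_i\xi_j+\p_j\xi_i=g_{ij}\,\mu+O(\abs{\zeta})$. In particular $g_{11}\,\mu=2\p_1\xi_1+O(\abs{\zeta})$, and
\[
2\bar\p\zeta=(\p_1\xi_1-\p_2\xi_2)+i(\p_1\xi_2+\p_2\xi_1)=\Bigl(\frac{g_{11}-g_{22}}{2}+ig_{12}\Bigr)\mu+O(\abs{\zeta}).
\]
As $g_{jk}=\delta_{jk}+O(\abs{x})$, we obtain
\begin{equation}\label{dbar}
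\abs{\bar\p\zeta} \leq C\abs{x}\,\abs{\p_1\zeta}+C\abs{\zeta}.
\end{equation}

Write $z=x^1+ix^2$. Since $n \geq 3$, the variable $x^n$ is independent of $z$. For small $\eps>0$, choose a cutoff function $\eta(z)$ supported in $\{\abs{z}<\eps\}$ and equal to $1$ for $\abs{z} \leq \eps/2$, and put
\[
v_t(z)=\eta(z)\,\zeta(z,0,\ldots,0,t), \qquad 0<t \leq \eps .
\]
By \eqref{concave} we have $v_t \in C^1_c(\C,\C^n)$. Also by \eqref{concave}, the points $(z,0,\ldots,0,t)$ with $\eps/2 \leq \abs{z} \leq \eps$ and $0 \leq t \leq \eps$ form a compact subset of $U$. So $\zeta$ is bounded, uniformly in $t$, where $\nabla\eta \neq 0$. Thus \eqref{dbar} gives
\[
\abs{\bar\p v_t} \leq C\eps\abs{\nabla v_t}+C\abs{v_t}+C_\eps ,
\]
with $C$ independent of $\eps$ and $t$, and $C_\eps$ independent of $t$. By \eqref{cz} and the Poincar\'e inequality $\norm{v_t}_{L^4} \leq C\eps\norm{\nabla v_t}_{L^4}$,
\[
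\norm{\nabla v_t}_{L^4} \leq C\eps\norm{\nabla v_t}_{L^4}+C_\eps .
\]
Fix $\eps$ with $C\eps \leq 1/2$. Then $v_t$ is bounded in $W^{1,4}_0(\{\abs{z}<\eps\})$, and hence in $L^\infty$, uniformly in $t$. But $\abs{v_t(0)} \approx c(0,\ldots,0,t)^{-1/2} \to \infty$ as $t \to 0$, a contradiction.
\end{proof}

\section{$1$-quasiregular mappings}\label{sec_main}

We use the same definition as \cite{LS}. A mapping $\phi:M\to N$ is \emph{localizable} if each point has a neighborhood that is mapped into a compact subset of a coordinate chart.

\begin{definition}
A localizable $W^{1,n}_{loc}$ mapping $\phi:(M,g)\to(N,h)$ is \emph{Riemannian $1$-quasiregular} if its Jacobian determinant is locally either nonnegative a.e.\ or nonpositive a.e., and
\[
\bigl(\tfrac1n\tr(g^{-1}\phi^*h)\bigr)^{n/2} \leq \det(g^{-1}\phi^*h)^{1/2} \qquad \text{a.e.}
\]
\end{definition}

By the equality case of the arithmetic-geometric mean inequality, the displayed condition says exactly that $\phi^*h=cg$ a.e.\ for some $c \geq 0$.

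\begin{thm}\label{mainthm}
Let $(M,g)$ and $(N,h)$ be Riemannian manifolds of dimension $n \geq 3$ with $g,h \in C^r$, $r>1$. For a non-constant mapping $\phi:M\to N$, the following conditions are equivalent:
\begin{align}
&\phi \text{ is Riemannian $1$-quasiregular}, \label{t1}\\
&\phi \text{ is locally bi-Lipschitz and } \phi^*h=cg \text{ a.e.}, \label{t2}\\
&\phi \text{ is a local $C^1$ diffeomorphism and } \phi^*h=cg, \label{t3}\\
&\phi \text{ is a local $C^{r+1}$ diffeomorphism and } \phi^*h=cg. \label{t4}
\end{align}
\end{thm}

\begin{proof}
I. Assume \eqref{t1}. In small charts $\phi$ satisfies \eqref{conf}, after a reflection of the target coordinates if necessary. By Lemma \ref{equation}, $\phi$ is locally $C^{1+\alpha}$, so $c$ is continuous and $\phi^*h=cg$ everywhere. The set $U=\{c>0\}$ is nonempty because $\phi$ is non-constant. By Proposition \ref{higher}, $\phi$ is $C^{r+1}$ in $U$, and by Proposition \ref{nocritical}, $U=M$. The inverse function theorem now gives \eqref{t4}.

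II. The implications \eqref{t4} $\Rightarrow$ \eqref{t3} $\Rightarrow$ \eqref{t2} are clear. A locally bi-Lipschitz mapping is localizable and belongs to $W^{1,n}_{loc}$. It is a local homeomorphism by invariance of domain. At each point of differentiability its Jacobian is nonzero and has the sign of the local degree, which is locally constant. So \eqref{t2} implies \eqref{t1}.
\end{proof}

\begin{remark}
For $n \geq 3$, the theorem contains its counterpart for homeomorphisms \cite[Theorem 4.5]{LS}. That counterpart is also stated for $n=2$. There it follows from the classical theory of isothermal coordinates if $r$ is not an integer, but it fails if $r$ is an integer, by an example of a familiar kind. Near $0$, the mapping $\phi(z)=z+z^{r+1}\log\log\abs{z}^{-2}$ is a $C^r$ diffeomorphism that is not $C^{r+1}$. The derivatives of order $k \leq r$ of $\phi_{\bar z}=z^{r+1}/(\bar z\log\abs{z}^2)$ are $o(\abs{z}^{r-k})$, and those of order $r$ of $\phi_z$ are $O(\log\log\abs{z}^{-2})$. Hence $\nu=\phi_{\bar z}/\phi_z$ is $C^r$, and $\phi$ is conformal from the $C^r$ metric $\abs{dz+\nu\,d\bar z}^2$ to the Euclidean one.
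\end{remark}

\appendix
\section{Avoiding the degenerate regularity theory}

Proposition \ref{c1alpha} was needed only to obtain the statement below. We prove it here directly, so that Theorem \ref{mainthm} depends on no regularity theory for nonlinear equations. The use of the isoperimetric inequality follows Reshetnyak \cite{Re89}. The plan of bounding the Jacobian first for the mapping and then for its inverse appears, in the Euclidean case, in \cite{BI}.

\begin{prop}
If $\phi$ satisfies \eqref{conf}, then $\phi \in C^1(\Omega)$, and near each point where $D\phi \neq 0$ one has $\phi \in C^{1+\alpha}$ for some $\alpha>0$.
\end{prop}

\begin{proof}
I. \emph{The mapping is locally Lipschitz.} Write $B_\rho=B(0,\rho)$, and let $\norm{\,\cdot\,}$ be the operator norm. For $\Phi \in W^{1,n}_{loc}$ with $\det D\Phi \geq 0$, the sharp isoperimetric inequality for Sobolev mappings (see \cite{IM,Onninen}), followed by H\"older's inequality, gives
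\[
I(\rho):=\int_{B_\rho}\det D\Phi \leq \frac{\rho}{n}\int_{\p B_\rho}\norm{D\Phi}^n \qquad \text{for a.e. } \rho .
\]
If $\norm{D\Phi}^n \leq K\det D\Phi$ on $\p B_\rho$, then $nI(\rho) \leq K\rho I'(\rho)$. For translates of $\phi$ this holds with a constant $K>1$. Hence $I(\rho) \leq C\rho^{n/K}$, and $\phi \in C^\gamma$ with $\gamma=1/K$ by Morrey's growth lemma.

For $\Phi(y)=h(\phi(x))^{1/2}\phi(x+g(x)^{-1/2}y)$ we may now take $K=1+C\rho^\gamma$, locally uniformly in $x$. Put $E_\rho(x)=x+g(x)^{-1/2}B_\rho$. Integrating the differential inequality shows that, for a suitable $C$ and small $\rho$,
\[
m_\rho(x)=\frac{e^{C\rho^\gamma}}{\abs{E_\rho(x)}}\int_{E_\rho(x)}J
\]
is nondecreasing in $\rho$. Each $m_\rho$ is continuous. So $J^*=\lim_{\rho\to0}m_\rho$ is upper semicontinuous and locally bounded, and $J^*=J$ a.e. In particular $\phi$ is locally Lipschitz.

II. \emph{If $J^*(x_0)>0$, then $\phi$ is bi-Lipschitz near $x_0$.} After affine changes of coordinates and multiplication of $h$ by a constant, we have $x_0=\phi(x_0)=0$, $g(0)=h(0)=\mathrm{Id}$ and $J^*(0)=1$. By upper semicontinuity, $\norm{D\phi} \leq 1+o(1)$ on $B_\rho$ as $\rho \to 0$. Along a sequence $\rho \to 0$, the mappings $\phi(\rho x)/\rho$ therefore converge uniformly on $\overline B_1$ to some $L$ with $\norm{DL} \leq 1$. By the weak continuity of Jacobians, $\det DL$ has mean value $J^*(0)=1$. Thus $DL \in SO(n)$ a.e. Then $\adj DL=DL^t$, so $L$ is harmonic, and $0=\Delta\abs{DL}^2=2\abs{D^2L}^2$. Hence $L$ is a rotation. (This rigidity is due to Reshetnyak; the short argument is the one given in \cite{FJM}.)

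Fix a small $\rho$ with $\abs{\phi-L}<\rho/2$ on $\p B_\rho$. Then $\phi|_{B_\rho}$ has degree $1$ over $B'=B_{\rho/2}$. For a Lipschitz mapping, the degree at almost every value is the sum of the signs of $J$ over the preimages, and $J \neq 0$ at these preimages. So almost every $y \in B'$ has exactly one preimage $\psi(y)$ in $B_\rho$. For $W \in C_c^\infty(B',\R^n)$, the area formula and \eqref{piola} give
\[
\int_{B'}\psi\,\mdiv W=\int_{B_\rho}x\,J\,(\mdiv W)(\phi)=-\int_{B_\rho}(\adj D\phi)\,W(\phi)=-\int_{B'}D\phi(\psi)^{-1}W .
\]
In the last step we used that $\adj D\phi=0$ where $J=0$. Thus $D\psi=D\phi(\psi)^{-1}$, and this lies in $L^n(B')$ because $\norm{D\phi^{-1}}^nJ \leq C$ where $J>0$.

It follows that $\psi$ satisfies \eqref{conf} with $g$ and $h$ interchanged. By part I it is locally Lipschitz, and $\phi\circ\psi=\mathrm{id}$ on $B'$ by continuity. Moreover $\psi(\phi(x))=x$ for almost every $x$ near $0$ with $J(x)>0$. Such points accumulate at $0$, since $J^*(0)>0$, and so $\psi(0)=0$. Being continuous and injective, $\psi$ is open. It is therefore a Lipschitz inverse of $\phi$ near $0$.

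III. Near a point where $J^*>0$, we now have $\abs{\nabla u} \approx 1$ a.e.\ for each component $u$. In \eqref{linear}, the coefficients $A$ and $F$ are then bounded uniformly in $t$. The matrix $A$ is uniformly elliptic, because $\int_0^1\abs{(1-s)q+sq'}^{n-2}\,ds \geq C^{-1}\abs{q}^{n-2}$ for all $q,q'$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds $v$ in some $C^\alpha$, uniformly in $t$. So the set $\{J^*>0\}$ is open, and $\phi$ is locally $C^{1+\alpha}$ on it. Put $D\phi=0$ on $\{J^*=0\}$. Then $\norm{D\phi}^n \leq CJ^*$ everywhere, and upper semicontinuity shows that $D\phi$ is continuous at the zeros of $J^*$ as well.
\end{proof}

\end{document}
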